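# The dimension of strong stable sets for geodesic flows on noncompact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burniol Clotet and Dal'Bo showed that a strong stable set of the geodesic flow on a hyperbolic surface can contain uncountably many horocycles, and that the flow then fails to be expansive. We determine how large these sets are. On any hyperbolic $n$-manifold, a strong stable set is either one horosphere or has Hausdorff dimension at least $n$. On geometrically finite hyperbolic manifolds we compute its Hausdorff and packing dimensions for every vector. On a noncompact surface of finite area, the possible values are exactly $\{1\}\cup[2,5/2]$, and the almost sure value is $2$. We also characterize the non-expansive vectors on every complete manifold of pinched negative curvature.

## 1. Introduction

Let $M=\Gamma\backslash X$ be a complete Riemannian manifold of dimension $n\ge2$, with universal cover $X$ and sectional curvatures in $[-\kappa^2,-1]$. We call $M$ *hyperbolic* if the curvature is $-1$. Let $g_t$ be the geodesic flow, and give $T^1M$ and $T^1X$ the Sasaki distance $d$. We write $u(t)$ for the geodesic defined by $u$, and $z^\pm\in\partial X$ for the endpoints of $z\in T^1X$. Put
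$$W^{ss}(u)=\{v:\ d(g_tu,g_tv)\to0\text{ as }t\to+\infty\},$$
$$B_\delta(u)=\{v:\ d(g_tu,g_tv)<\delta\text{ for all }t\in\mathbb R\}.$$
Let $H^{ss}(u)$ and $H^{uu}(u)$ be the projections of the stable and unstable horospheres of a lift $\tilde u$. They have dimension $n-1$, and $H^{ss}(u)\subset W^{ss}(u)$.

### Previous results

The following is known for hyperbolic surfaces.

- Bellis [Be] proved that $W^{ss}(u)=H^{ss}(u)$ if the injectivity radius is bounded below along the ray of $u$.
- Burniol Clotet and Dal'Bo [BD1] treated rays that meet arbitrarily short closed horocycles without diverging through a cusp. For these, $W^{ss}(u)$ is an uncountable union of horocycles, and every $B_\delta(u)$ meets uncountably many orbits.
- The strongest result I know is [BD2], which builds on [Be], [BD1] and [BDH]. It states that $W^{ss}(u)\ne H^{ss}(u)$ if and only if $\liminf \operatorname{inj}(u(t))=0$ and the ray does not diverge through a cusp. In that case $W^{ss}(u)$ is an uncountable union of horocycles.

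The effect of cusps on stable sets is also noted, in a more general setting, in [CTW, Remark 9.1]. I know of no earlier classification in higher dimension or variable curvature, and of no earlier result on the dimension of $W^{ss}(u)$.

### New results

Call $u$ **thin-recurrent** if
$$0=\liminf_{t\to+\infty}\operatorname{inj}(u(t))<\limsup_{t\to+\infty}\operatorname{inj}(u(t)).$$
For hyperbolic surfaces this is the condition of [BD2], by Lemma 2 below.

**Theorem A.** *Let $M$ have pinched negative curvature.*

1. *If $u$ is not thin-recurrent, then $W^{ss}(u)=H^{ss}(u)$.*
2. *If $u$ is thin-recurrent and $\delta>0$, then $B_\delta(u)\cap W^{ss}(u)$ contains continuum many vectors whose forward endpoints lie in distinct $\Gamma$-orbits.*
3. *$B_\delta(u)$ meets uncountably many orbits for every $\delta>0$ if and only if $u$ or $-u$ is thin-recurrent.*

Let $V(t)=\log\operatorname{vol}B(u(t),1)$, where the ball is taken in $M$. For thin-recurrent $u$ define
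$$\underline h(u)=\lim_{L\to\infty}\ \liminf_{T\to\infty}\ \frac1{LT}\int_0^T\big(V(t+L)-V(t)\big)^+dt .$$
Define $\overline h(u)$ in the same way with $\limsup$. The limits in $L$ exist by Lemma 4. These numbers measure the average rate at which the ray climbs out of very thin parts of $M$. We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension.

**Theorem B (main theorem).** *Let $M$ be hyperbolic and $u$ thin-recurrent.*

1. *We have $n\le\dim_HW^{ss}(u)\le n+\underline h(u)$ and $\dim_PW^{ss}(u)\le n+\overline h(u)$.*
2. *Suppose that $M$ is geometrically finite, or is a surface without arbitrarily short closed geodesics. Then*
$$\dim_HW^{ss}(u)=n+\underline h(u),\qquad \dim_PW^{ss}(u)=n+\overline h(u).$$
*Moreover, for every $\delta>0$, the set $B_\delta(u)\cap W^{ss}(u)\cap H^{uu}(u)$ has Hausdorff dimension $\underline h(u)$ and packing dimension $\overline h(u)$.*

In particular, on a hyperbolic manifold no strong stable set has dimension strictly between $n-1$ and $n$.

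**Corollary C.** *Let $M$ be a noncompact hyperbolic manifold of finite volume.*

1. *For almost every $u$, $\dim_HW^{ss}(u)=\dim_PW^{ss}(u)=n$.*
2. *The pairs $(\dim_HW^{ss}(u),\dim_PW^{ss}(u))$ that occur are exactly $(n-1,n-1)$ and all $(x,y)$ with $n\le x\le y\le(3n-1)/2$.*

If slow changes of time are allowed, the formula needs neither constant curvature nor any finiteness assumption. Let $E(u)\subset\partial X$ be the set of forward endpoints of lifts of those $v$ for which $d(g_{\phi(t)}v,g_tu)\to0$, for some $C^1$ function $\phi$ with $\phi'(t)\to1$.

**Theorem D.** *Let $M$ have pinched negative curvature and let $u$ be thin-recurrent. Then, in the visual metric, $\dim_HE(u)=\underline h(u)$ and $\dim_PE(u)=\overline h(u)$.*

I do not claim the equalities of Theorem B(2) for all hyperbolic manifolds.

**Method and credit.** Lifts of two nearby orbits can separate while the orbits leave a thin part. The number of ways to do so is the factor by which the volume of the unit ball grows. Each such detour also creates a small time lag. We show that the total lag can be prescribed freely in an interval, which accounts for the jump from $n-1$ to $n$.

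The idea of winding around infinitely many short loops comes from [Be] and [BD1]. Counting trajectories by their cusp excursions is familiar from work on escape of mass [EKP, RV]. Dimension formulas of a similar shape are known for sets defined by prescribing the depths of excursions [FLWW, DFSU]. None of these results is used in the proofs.

## 2. Preliminaries

The letter $C$ denotes positive constants depending only on $n$ and $\kappa$. Geodesics have unit speed.

For $\zeta\in\partial X$, let $\beta_\zeta$ be a Busemann function decreasing towards $\zeta$. Let $\alpha_\zeta(z)\in[0,\pi]$ be the angle between $z\in T^1X$ and $\nabla\beta_\zeta$. Let $\Pi_tx$ be the point at distance $t$ from $x$ on the ray $[x,\zeta)$. We use four standard geometric facts.

**(G1)** [HI] The function $\beta_\zeta$ is $C^2$. Its Hessian vanishes on $\nabla\beta_\zeta$ and has eigenvalues in $[1,\kappa]$ on the orthogonal complement. Hence $\nabla\beta_\zeta:X\to T^1X$ and $\alpha_\zeta$ are $(1+\kappa)$-Lipschitz, and $\alpha_\zeta'\le-\sin\alpha_\zeta$ along every geodesic. In particular $\alpha_\zeta(g_tz)\to0$ unless $z^+=\zeta$.

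**(G2)** The map $\Pi_t$ is $1$-Lipschitz. Isometries fixing $\zeta$ commute with $\Pi_t$ and preserve $\alpha_\zeta$. Let $\sigma$ be a geodesic. If $s\le t$ and $\alpha_\zeta(\sigma'(t))\ge\pi/4$, or if $s\ge t$ and $\alpha_\zeta(\sigma'(t))\le3\pi/4$, then
$$d\big(\Pi_{|t-s|}\sigma(s),\sigma(t)\big)\le C.$$
Indeed, the triangle $\sigma(s),\sigma(t),\zeta$ has angle at least $\pi/4$ at $\sigma(t)$, so this vertex is at bounded distance from the opposite side.

**(G3)** [Bou] The visual metrics $d_o(\omega,\omega')=e^{-(\omega|\omega')_o}$, $o\in X$, are mutually bi-Lipschitz. Let $\sigma,\sigma_0$ be rays starting within distance $1$ of $o$. If both meet a ball of radius $3$ centred at distance at least $T$ from $o$, then $d_o(\sigma^+,\sigma_0^+)\le Ce^{-T}$. If $d_o(\sigma^+,\sigma_0^+)\le e^{-T}$, then $d(\sigma(t),\sigma_0(t))\le C$ on $[0,T]$.

**(G4)** (Margulis lemma; see [Bow2].) Every nontrivial element of $\Gamma$ is loxodromic or parabolic. A parabolic element preserves the horospheres centred at its fixed point. There is $\varepsilon=\varepsilon(n,\kappa)\in(0,1)$ such that, for each $x\in X$, all nontrivial elements of
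$$S(x)=\{\gamma\in\Gamma:\ d(x,\gamma x)<\varepsilon\}$$
have the same nonempty fixed set in $\partial X$.

We also use three facts from dimension theory [Fa, Ma].

**(D1)** Both $\dim_H$ and $\dim_P$ are countably stable. They are bounded by the lower and upper box dimension respectively. Taking the product with a nonempty open subset of $\mathbb R^k$ adds $k$ to both.

**(D2)** Let $\mu$ be a probability measure on a compact set $K$. If $\liminf_{\rho\to0}\log\mu(B(\omega,\rho))/\log\rho\ge s$ for all $\omega\in K$, then $\dim_HK\ge s$. The same statement holds with $\limsup$ and $\dim_P$.

**(D3)** If $Z\subset\mathbb R^k\times\mathbb R$, then almost every slice $Z_r$ satisfies $\dim Z_r\le\max(0,\dim Z-1)$, for both dimensions.

For $\dim_H$, (D3) follows from [Ma, Theorem 7.7]. For $\dim_P$, take $s>\dim_PZ$ and split $Z$ into countably many pieces of upper box dimension less than $s$. For each piece, the number of dyadic cubes of side $2^{-j}$ meeting the slice at $r$ has integral $O(2^{j(s-1)})$ in $r$. The Borel–Cantelli lemma gives the claim.

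Put $N(x)=\#S(x)$, and let $\bar x$ be the image of $x$ in $M$.

**Lemma 1.** *Let $x,y\in X$, $z\in T^1_xX$, $\rho\ge0$ and $0<\theta\le1$.*

- (a) $\#\{\gamma:d(\gamma x,y)\le\rho\}\le Ce^{C\rho}N(x)$. *Hence* $|\log N(x)-\log N(y)|\le Cd(x,y)+C$.
- (b) $\#\{\gamma:d(\gamma z,z)\le\theta\}\ge\theta^{2n}N(x)/C$.
- (c) $C^{-1}\le N(x)\operatorname{vol}B(\bar x,1)\le C$.
- (d) $\operatorname{inj}(\bar x)\ge\varepsilon/(2N(x))$, *and* $\operatorname{inj}(\bar x)\to0$ *as* $N(x)\to\infty$.

*Proof.* (a) By volume comparison, a ball of radius $\rho$ is covered by $Ce^{C\rho}$ sets of diameter less than $\varepsilon$. Each contains at most $N(x)$ points of $\Gamma x$. For the second claim, elements of $S(y)$ move $x$ by at most $\varepsilon+2d(x,y)$.

(b) The unit vectors based in $B(x,1)$ are covered by $C\theta^{-2n}$ sets of diameter at most $\theta$. One of these sets contains at least $\theta^{2n}N(x)/C$ vectors $\gamma_iz$. Take the elements $\gamma_1^{-1}\gamma_i$.

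(c) Each point of $B(\bar x,1)$ has at most $CN(x)$ preimages in $B(x,1)$, and at least $N(x)$ preimages in $B(x,2)$.

(d) If $\gamma\ne1$, the elements $1,\gamma,\dots,\gamma^{N(x)}$ cannot all lie in $S(x)$. So $N(x)\,d(x,\gamma x)\ge\varepsilon$. The second claim follows from (b). ∎

## 3. Excursions

Fix $u$ and a lift $\tilde u$. Put $c(t)=\tilde u(t)$, $\xi^\pm=\tilde u^\pm$ and $m(t)=\log N(c(t))$. By Lemma 1,
$$|m(t)+V(t)|\le C,\qquad |m(t)-m(s)|\le C|t-s|+C.\tag{1}$$

An *excursion* is a component $I=(a,b)$ of the open set $\{m>0\}$. The fixed set given by (G4) is locally constant along $I$, hence constant. Choose a point $\zeta_I$ in it, and let $P_I$ be its stabilizer in $\Gamma$. Then $S(c(t))\subset P_I$ for all $t\in\bar I$.

**Lemma 2.** *If an excursion is unbounded above, then $\xi^+$ belongs to its fixed set. We have $\operatorname{inj}(u(t))\to0$ if and only if $\xi^+$ is a parabolic fixed point. If $u$ is thin-recurrent, every excursion is bounded above.*

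*Proof.* Let $I$ be unbounded above, and suppose $\zeta=\zeta_I\ne\xi^+$. By (G1) there is $t_0\in I$ with $\alpha_\zeta(c'(t_0))\le\pi/2$. By (G2), for $t\ge t_0$ every element of $S(c(t))$ moves $c(t_0)$ by at most $C$. There are finitely many such elements. So some $\gamma\neq1$ lies in $S(c(t))$ for arbitrarily large $t$, and this $\gamma$ fixes $\xi^+$.

If a loxodromic element fixes $\xi^+$, the ray is asymptotic to a closed geodesic, so $\operatorname{inj}(u(t))$ is bounded below. If a parabolic element $\gamma$ fixes $\xi^+$, then $d(\gamma c(t),c(t))\to0$. The remaining claims follow. ∎

Let $0<\delta<\delta_0:=\min\big(\varepsilon/2,\ \pi/(4+4\kappa)\big)$. Let $\sigma$ be a geodesic of $X$ and $\phi$ a continuous function. Call $\gamma\in\Gamma$ a *label* of $(\sigma,\phi)$ at time $t$ if
$$d\big(\sigma'(\phi(t)),\gamma c'(t)\big)<\delta .$$
Say that $(\sigma,\phi)$ *follows $u$ from $t_0$* if it has a label at every time $t\ge t_0$.

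Being a label is an open condition in $t$. Two labels $\gamma,\gamma'$ at time $t$ satisfy $d(\gamma c(t),\gamma'c(t))<2\delta$, so $\gamma^{-1}\gamma'\in S(c(t))$. By connectedness, the following holds at times $t\ge t_0$.

- **(L1)** On an interval where $\operatorname{inj}(u(t))>\delta$, the label is unique and constant.
- **(L2)** On the closure of an excursion $I$, all labels lie in one coset $\gamma P_I$. If this coset is $P_I$, then $|\alpha_{\zeta_I}(\sigma'(\phi(t)))-\alpha_{\zeta_I}(c'(t))|\le\pi/4$ there.

**Proof of Theorem A(1) and of "only if" in A(3).** Suppose $u$ is not thin-recurrent. Let $\delta$ be small, and suppose $d(g_tv,g_tu)<\delta$ for all large $t$.

If $\operatorname{inj}(u(t))$ is bounded below, (L1) gives a lift $\sigma$ of the geodesic of $v$ whose only label is eventually $1$. Then $\sigma^+=\xi^+$. If moreover $v\in W^{ss}(u)$, then $d(\sigma(t),c(t))\to0$, so $v\in H^{ss}(u)$.

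Otherwise $\operatorname{inj}(u(t))\to0$. There is then a final excursion $I$, and we may take $\zeta_I=\xi^+$. By (L2), some lift $\sigma$ eventually has all its labels in $P_I$, and $\alpha_{\xi^+}(\sigma'(t))\ge3\pi/4$ for large $t$. By (G1), $\sigma^+=\xi^+$. The group $P_I$ has no loxodromic element, so it preserves $\beta_{\xi^+}$. Hence the constant $|\beta_{\xi^+}(\sigma(t))-\beta_{\xi^+}(c(t))|$ is at most $d(g_tv,g_tu)$ for large $t$. Again $v\in W^{ss}(u)$ implies $v\in H^{ss}(u)$.

If neither $u$ nor $-u$ is thin-recurrent, then for small $\delta$ every $v\in B_\delta(u)$ has $\tilde v^\pm\in\Gamma\xi^\pm$. This leaves countably many orbits. ∎

**From here to the end of Section 6, $u$ is thin-recurrent.** We consider only excursions $I=(a,b)$ with $a\ge0$.

The *turning time* $t_I$ is the point of $[a,b]$ at which the convex function $\beta_{\zeta_I}\circ c$ is smallest. If $t_I>a$, then $\alpha_{\zeta_I}(c')\ge\pi/2$ on $[a,t_I]$. If $t_I<b$, then $\alpha_{\zeta_I}(c')\le\pi/2$ on $[t_I,b]$. The *height* of $I$ is $m_I=m(t_I)$.

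**Lemma 3.** *If $s\in\bar I$ and $t$ lies between $s$ and $t_I$, then $m(s)\le m(t)+C$.*

*Proof.* By (G2), every element of $S(c(s))$ moves $c(t)$ by at most $C$. Apply Lemma 1(a). ∎

In particular $m\le m_I+C$ on $I$, so the heights are unbounded. Since $m(a)=m(b)=0$, (1) gives a constant $R_0\ge2$ such that
$$m_I\ge R_0\quad\Longrightarrow\quad\min(t_I-a,\ b-t_I)\ge m_I/C\ge1.\tag{2}$$
Call such excursions *high*. For $R\ge R_0$, at most $CT/R+1$ excursions of height at least $R$ begin in $[0,T]$.

Define the *descent* of $I$ up to time $T$ by $D_I(T)=0$ for $T<t_I$, and
$$D_I(T)=m_I-\min\{m(t):t_I\le t\le\min(T,b)\}\quad\text{for }T\ge t_I.$$
It is nondecreasing in $T$ and equals $m_I$ for $T\ge b$. By Lemma 3,
$$m_I-m(T)\le D_I(T)\le m_I-m(T)+C\qquad(t_I\le T\le b).\tag{3}$$
Put $D^R=\sum_{m_I\ge R}D_I$. This function decreases as $R$ increases.

**Lemma 4.** *The limits defining $\underline h=\underline h(u)$ and $\overline h=\overline h(u)$ exist, are finite, and satisfy*
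$$\underline h=\lim_{R\to\infty}\liminf_{T\to\infty}\frac{D^R(T)}T,\qquad\overline h=\lim_{R\to\infty}\limsup_{T\to\infty}\frac{D^R(T)}T.$$
*For every $R_1\ge R_0$ there are excursions $I_1<I_2<\cdots$, with heights at least $R_1$ and tending to infinity, such that*
$$\liminf_{T\to\infty}\frac1T\sum_kD_{I_k}(T)\ge\underline h,\qquad\limsup_{T\to\infty}\frac1T\sum_kD_{I_k}(T)\ge\overline h.\tag{4}$$

*Proof.* For $L\ge1$ put $F_L(T)=\frac1L\int_0^T(m(t)-m(t+L))^+dt$. By (1), $F_L(T)/T$ is bounded and differs by at most $C/L$ from the average in the definition of $\underline h$.

For $s\le t$, (1) gives
$$\frac1L\int_s^t\big(m(x)-m(x+L)\big)dx=\frac1L\int_s^{s+L}m-\frac1L\int_t^{t+L}m\ \ge\ m(s)-m(t)-CL.$$
Apply this in each excursion of height at least $R$, with $s=t_I$ and with $t$ realizing the minimum in $D_I(T)$. Summing gives
$$D^R(T)\le F_L(T)+CL(T/R+1).\tag{5}$$

Conversely, we claim that for all large $t$,
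$$(m(t)-m(t+L))^+\le D^R(t+L)-D^R(t)+R+C.$$
If $t$ lies in no excursion of height at least $R$, then $m(t)\le R+C$. Suppose $t$ lies in such an excursion $I$. If $t+L<t_I$, the left side is at most $C$ by Lemma 3. Otherwise $D_I(t+L)\ge m_I-m(t+L)$ and $D_I(t)\le m_I-m(t)+C$. This proves the claim. Integrating it gives
$$F_L(T)\le D^R(T+L)+(R+C)T/L+O(1)\qquad(T\to\infty).\tag{6}$$

Divide by $T$ and take lower limits in $T$. Inequality (5), with $R\to\infty$, shows that $\liminf F_L(T)/T\ge\lim_R\liminf D^R(T)/T$ for every $L$. Inequality (6), with $L\to\infty$ and then $R\to\infty$, gives the reverse inequality in the limit. The same argument applies to upper limits.

For the last statement, choose times $T_j\uparrow\infty$, indexed by the integers $j\ge R_1$, such that:

- $D^j(T)\ge(\underline h-1/j)T$ for all $T\ge T_j$;
- $[T_j,T_{j+1})$ contains a time $T$ with $D^j(T)\ge(\overline h-1/j)T$;
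- $[T_j,T_{j+1})$ contains the beginning of an excursion of height at least $j$.

Let $R(t)=j$ on $[T_j,T_{j+1})$, and extend $R$ by its first value to earlier times. Select the excursions $I=(a,b)$ with $m_I\ge R(a)$. Their total descent up to time $T$ is at least $D^{R(T)}(T)$, which gives (4). ∎

## 4. The upper bound

**Proposition 5.** $\dim_HE(u)\le\underline h$ *and* $\dim_PE(u)\le\overline h$.

*Proof.* Let $R\ge R_0$. By Lemmas 1(d) and 3, we can choose $\delta<\min(\delta_0,1/R)$ so that $\operatorname{inj}(u(t))>\delta$ whenever $m(t)=0$ or $t$ lies in an excursion of height less than $R$.

Fix $t_0\ge0$ with $m(t_0)=0$. Consider the pairs $(\sigma,\phi)$ that follow $u$ from $t_0$, have label $1$ at $t_0$, and satisfy $|\phi'-1|\le\delta$ on $[t_0,\infty)$. Let $F$ be the set of their endpoints $\sigma^+$. Letting $t_0$ run through a sequence tending to infinity, we cover $E(u)$ by countably many $\Gamma$-translates of such sets. So it suffices to bound the box dimensions of $F$.

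**Claim.** *Let $I=(a,b)$ be an excursion with $a\ge t_0$, and let $T\in[a,b]$. Fix the label at time $a$. As $\gamma$ ranges over all possible labels at time $T$, the points $\gamma c(T)$ are covered by $\exp\big(D_I(T)+C\delta(T-a)+C\big)$ balls of radius $2\varepsilon$.*

After translating, we may assume that the label at $a$ is $1$. By (L2), all labels on $\bar I$ then fix $\zeta_I$. Put $t=\min(T,t_I)$.

If $t>a$, then by (L2) the first case of (G2) applies both to $c$ on $[a,t]$ and to $\sigma$ on $[\phi(a),\phi(t)]$. Their initial points are $\delta$-close, so
$$d(\sigma(\phi(t)),c(t))\le C+\delta(t-a).$$
This also holds trivially if $t=a$.

Let $\gamma$ be a label at $T$, and let $\gamma'\in\gamma S(c(T))\subset P_I$. Then $d(\gamma'c(T),\sigma(\phi(T)))\le2$. If $t<T$, the second case of (G2) applies both to $\gamma'c$ on $[t,T]$ and to $\sigma$ on $[\phi(t),\phi(T)]$. Therefore
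$$d(\sigma(\phi(t)),\gamma'c(t))\le C+\delta(T-t).$$
This also holds trivially if $t=T$.

So $\gamma'$ moves $c(t)$ by at most $C+\delta(T-a)$. By Lemma 1(a), there are at most $Ce^{C\delta(T-a)}e^{m(t)}$ such elements. If labels $\gamma_i$ give $2\varepsilon$-separated points $\gamma_ic(T)$, then the sets $\gamma_iS(c(T))$ are disjoint, and each has $e^{m(T)}$ elements. Since $m(t)-m(T)\le D_I(T)$, the claim follows.

At $T=b$ we have $N(c(b))=1$, so each ball in the claim accounts for at most $C$ labels. By (L1), the label is constant between consecutive excursions of height at least $R$. Multiply the bounds over these excursions. For every $T\ge t_0$, the possible points $\gamma c(T)$ are then covered by
$$\exp\big(D^R(T)+CT/R+C\big)$$
balls of radius $2\varepsilon$.

Since $\phi(T)-\phi(t_0)\ge(1-\delta)(T-t_0)$, (G3) shows that $F$ is covered by the same number of sets of diameter $O(e^{-(1-\delta)T})$. The lower box dimension of $F$ is therefore at most
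$$\frac{\liminf_TD^R(T)/T+C/R}{1-1/R}.$$
The upper box dimension satisfies the same bound with $\limsup$. Apply (D1), let $R\to\infty$, and use Lemma 4. ∎

## 5. Constructing nearby geodesics

Let $\beta=\beta_{\xi^-}$, normalized by $\beta(c(t))=t$. Take times $0=t_0<t_1<\cdots$ with gaps at least $1$. Take elements $s_k\in\Gamma$, $k\ge1$, such that
$$d\big(s_kc'(t_k),c'(t_k)\big)\le\theta_k.\tag{7}$$
Put $\gamma_0=1$, $\gamma_k=s_1\cdots s_k$, $\theta=\sup_k\theta_k$, and
$$\eta(t)=\sum_{k\ge1}\theta_ke^{-|t-t_k|/4}.$$
Then $\eta\le C\theta$ and $\sum_k\eta(t_k)\le C\sum_k\theta_k$. If $\theta_k\to0$, then $\eta(t)\to0$.

The next lemma is a shadowing lemma that keeps track of time.

**Lemma 6.** *There is $\theta_*=\theta_*(n,\kappa)>0$ such that the following holds when $\theta\le\theta_*$.*

*(a) The lags $\Delta_k=\lim_{t\to\infty}\big(\beta(\gamma_kc(t))-t\big)$ exist, $\Delta_0=0$, and*
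$$|\Delta_k-\Delta_{k-1}|\le C\eta(t_k),\qquad\alpha_{\xi^-}\big(\gamma_{k-1}c'(t_k)\big)\le e^{-(t_k-t_{k-1})/2}.$$

*(b) There is a geodesic $\sigma$ with $\sigma^-=\xi^-$ and $\beta(\sigma(t))=t$ such that*
$$d\big(\sigma'(t+\Delta_k),\gamma_kc'(t)\big)\le C\eta(t)\le1\qquad(t_k\le t<t_{k+1}),$$
*and $d(\sigma'(t),c'(t))\le C\theta$ for $t\le0$.*

*Proof.* (a) Put $p(t)=\gamma_kc(t)$ on $[t_k,t_{k+1})$, and $\alpha(t)=\alpha_{\xi^-}(p'(t))$. We have $\alpha(0)=0$. By (G1), $\alpha$ jumps by at most $(1+\kappa)\theta_k$ at $t_k$. Between jumps, $\alpha'\le-\alpha/2$ as long as $\alpha\le1$. For small $\theta_*$, induction gives
$$\alpha(t)\le(1+\kappa)\sum_{0<t_k\le t}\theta_ke^{-(t-t_k)/2}\le C\eta(t)\le\tfrac12,$$
and also the second inequality in (a).

Along $\gamma_kc$, the derivative of $\beta(\gamma_kc(t))-t$ is $\cos\alpha_{\xi^-}-1$, and the angle decays exponentially. So $\Delta_k$ exists, and
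$$|\beta(\gamma_kc(t))-t-\Delta_k|\le C\eta(t)\qquad(t_k\le t\le t_{k+1}).\tag{8}$$
Since $\beta\circ p$ jumps by at most $\theta_k$ at $t_k$, the first inequality in (a) follows.

(b) For $x\in X$, let $\sigma_x$ be the flow line of $\nabla\beta$ through $x$, parametrized so that $\beta(\sigma_x(s))=s$. The differential of $x\mapsto\sigma_x(s)$ vanishes on $\nabla\beta$. By (G1), its norm is at most $Ce^{-(\beta(x)-s)}$ wherever $\beta(x)\ge s-2$.

Fix $t\ge0$ and put $s=\beta(p(t))$. For small $\theta_*$ we have $\beta(p(t'))-s\ge(t'-t)/2-1$ for all $t'\ge t$. Fill in the jumps of $p|_{[t,\infty)}$ by geodesic segments. The image of this path under $x\mapsto\sigma_x(s)$ has length at most
$$C\int_t^\infty\alpha(t')e^{-(t'-t)/2}dt'+C\sum_{t_k>t}\theta_ke^{-(t_k-t)/2}\le C\eta(t).$$
Here we used $\eta(t')\le e^{|t'-t|/4}\eta(t)$.

Hence the flow lines $\sigma_{p(t')}$ converge as $t'\to\infty$ to a flow line $\sigma$, and $d(\sigma(s),p(t))\le C\eta(t)$. Since $\nabla\beta$ is Lipschitz and $\alpha(t)\le C\eta(t)$, we get $d(\sigma'(s),p'(t))\le C\eta(t)$. Together with (8), this gives the first estimate.

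For $t\le0$ we have $d(\sigma(t),c(t))\le d(\sigma(0),c(0))\le C\theta$. Both geodesics are tangent to $\nabla\beta$, which gives the second estimate. ∎

Suppose that $\theta_k\to0$ and $\Delta_k\to r$. By (b), the projection $v$ of $\sigma'(r)$ satisfies
$$v\in W^{ss}(u),\qquad\sup_{t\in\mathbb R}d(g_tv,g_tu)\le C\theta+\sup_{k\ge0}|\Delta_k-r|.\tag{9}$$

Now let $I_k=(a_k,b_k)$, $k\geq1$, be high excursions, in increasing order, with heights $m_k\to\infty$. Take $t_k=t_{I_k}$, and put
$$\Sigma_k=\{s\in\Gamma:\ d(sc'(t_k),c'(t_k))\le1/m_k\}.$$
By Lemma 1(b), $\#\Sigma_k\ge\exp(m_k-C\log m_k)$.

**Lemma 7.** *Fix a sequence $\theta_k\to0$ with $\theta\le\theta_*$. Suppose that, given $s_1,\dots,s_{k-1}$, the element $s_k$ ranges over a left translate of $\Sigma_k$ all of whose elements satisfy (7). The translate may depend on $s_1,\dots,s_{k-1}$.*

*Then the resulting endpoints $\sigma^+$ form a compact set $K$ with the cardinality of the continuum. If (4) holds, then $\dim_HK\ge\underline h$ and $\dim_PK\ge\overline h$.*

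*Proof.* By Lemma 6(a), there is a function $T^*=T+o(T)$, independent of the choices, such that $T+|\Delta_k|\le T^*$ whenever $t_k\le T$. The admissible sequences form a compact space. By Lemma 6(b) and (G3), $\sigma^+$ depends continuously on the sequence. So $K$ is compact.

Choose each $s_k$ uniformly at random from its allowed set, and let $\mu$ be the law of $\sigma^+$. Fix one of the resulting geodesics, $\sigma_0$, and take $o=c(0)$.

Suppose that $d_o(\sigma^+,\sigma_0^+)\le e^{-T^*}$. Then $d(\sigma(t),\sigma_0(t))\le C$ for all $t\le T^*$. For each $k\geq1$ with $t_k\le T$, put $T_k=\min(T,b_k)$, so that $t_k\le T_k<t_{k+1}$. Lemma 6 gives
$$d\big(\gamma_{k-1}s_kc(T_k),\ \sigma_0(T_k+\Delta_{k-1})\big)\le C.$$

Both $\gamma_{k-1}$ and $\Delta_{k-1}$ are determined by $s_1,\dots,s_{k-1}$. Given these, at most $Ce^{m(T_k)}$ values of $s_k$ satisfy the last inequality, by Lemma 1(a). By (3), its conditional probability is at most $\exp(-D_{I_k}(T)+C\log m_k)$. Hence
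$$\mu\big(B(\sigma_0^+,e^{-T^*})\big)\le\exp\Big(-\sum_{k\ge1,\ t_k\le T}\big(D_{I_k}(T)-C\log m_k\big)\Big).\tag{10}$$

Taking $T=b_j$ and letting $j\to\infty$ shows that $\mu$ has no atoms. So the compact set $K$ is uncountable, and therefore has the cardinality of the continuum.

By (2), $\sum_{t_k\le T}m_k\le CT$. Since $m_k\to\infty$, it follows that $\sum_{t_k\le T}\log m_k=o(T)$. The dimension bounds now follow from (10), (4) and (D2). ∎

**End of the proof of Theorem A.** Choose the $I_k$ so that $\sum1/m_k$ is small. Let $s_k$ range over $\Sigma_k$, with $\theta_k=1/m_k$. Then $\sum|\Delta_k-\Delta_{k-1}|\le C\sum1/m_k$, so the lags converge and stay small.

By (9), if $\sum 1/m_k$ is small enough, every point of $K$ is the forward endpoint of a lift of a vector in $B_\delta(u)\cap W^{ss}(u)$. Since $\Gamma$ is countable, $K$ meets continuum many $\Gamma$-orbits. This proves A(2). Applying it to $u$ or $-u$ proves "if" in A(3). ∎

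**Proof of Theorem D.** Take the $I_k$ from Lemma 4 with $R_1\ge1/\theta_*$, and let $s_k$ range over $\Sigma_k$. Consider the step function equal to $\Delta_k$ on $[t_k,t_{k+1})$. Its jumps tend to $0$ and are at least $1$ apart.

Let $\tilde\Delta$ be its convolution with a fixed smooth bump function of integral $1$, and put $\phi(t)=t+\tilde\Delta(t)$. Then $\phi'\to1$, and $d(\sigma'(\phi(t)),\Gamma c'(t))\to0$ by Lemma 6(b). So $K\subset E(u)$. Lemma 7 and Proposition 5 finish the proof. ∎

## 6. Prescribing the lag: proof of Theorem B

Now $X=\mathbb H^n$. Use upper half-space coordinates in which $\xi^\pm=\pm e_1\in\mathbb R^{n-1}$ and $c(0)$ is the top of the unit semicircle $c$.

For a high excursion $I$, the turning time is interior, so the ray $[c(t_I),\zeta_I)$ is perpendicular to $c$. Hence there is an isometry $\Phi_I$ with
$$\Phi_Ic(t)=c(t+t_I),\qquad\Phi_I\infty=\zeta_I.$$
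Put $\Gamma_I=\Phi_I^{-1}\Gamma\Phi_I$.

For $z\in T^1X$ and $\omega\in\partial X\setminus\{\xi^+,z^+\}$, define
$$\tau(\omega,z)=\lim_{t\to\infty}\big(\beta_\omega(z(t))-\beta_\omega(c(t))\big).$$
This function is real-analytic. Indeed, in the hyperboloid model $z(t)=e^tz_++e^{-t}z_-$ with null vectors $z_\pm$, and $\beta_\omega=\log|\langle\hat\omega,\cdot\rangle|$ for a null vector $\hat\omega$ representing $\omega$. Therefore $e^{\tau}=\langle\hat\omega,z_+\rangle/\langle\hat\omega,\tilde u_+\rangle$.

In the half-space, $\beta_{\xi^-}(y,h)=\log\big((|y+e_1|^2+h^2)/h\big)$ up to a constant. So for a similarity $\psi$ of ratio $|\psi'|$,
$$e^{\tau(\xi^-,\psi\tilde u)}=\frac{|\psi(e_1)+e_1|^2}{4|\psi'|}.\tag{11}$$

Consider the construction of Section 5 with $t_k=t_{I_k}$, and write $\Phi_k=\Phi_{I_k}$. Put
$$z_k=\Phi_k^{-1}s_k\Phi_k\tilde u,\qquad\omega_k=(\gamma_{k-1}\Phi_k)^{-1}\xi^-.$$
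The left side of (7) equals $d(z_k,\tilde u)$. The definitions and Lemma 6(a) give
$$\Delta_k-\Delta_{k-1}=\tau(\omega_k,z_k),\qquad\angle_{c(0)}(\omega_k,\xi^-)\le e^{-(t_k-t_{k-1})/2}.\tag{12}$$
The angle bound involves only $s_1,\dots,s_{k-1}$, so it can be used when choosing $s_k$.

### 6.1. Arbitrary hyperbolic manifolds

**Lemma 8.** *There is a nondegenerate interval $J$ such that, for every $r\in J$, one can choose $(t_k,s_k,\theta_k)$ as in Lemma 6 with $\theta_k\to0$ and $\Delta_k\to r$.*

*Proof.* Take a sequence of high excursions with heights tending to infinity, and write $\Gamma_i$ for the corresponding groups $\Gamma_I$. The number of similarities in $\Gamma_i$ that move $c(0)$ by less than $\varepsilon$ tends to infinity. These similarities lie in a fixed compact set. Taking quotients of close pairs, we find similarities $q_i\in\Gamma_i\setminus\{1\}$ with $q_i\to1$.

After passing to a subsequence, the cyclic groups $\langle q_i\rangle$ converge in the Chabauty topology to a closed abelian group $H$ of similarities. This means that every element of $H$ is a limit of elements of $\langle q_i\rangle$, and that every subsequential limit of such elements lies in $H$.

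For any $y\in X$, the points $q_i^jy$, $j\ge0$, go to infinity in steps of length $d(q_iy,y)$, and this length tends to $0$ with $i$. So $Hy$ meets every sphere centred at $y$, and is uncountable. If the identity component $H^0$ were compact, it would fix some $y$, and $Hy$ would be countable. Hence $H^0$ is a noncompact connected abelian Lie group. It therefore contains an unbounded one-parameter subgroup $(\psi_x)_{x\in\mathbb R}$. Write $|\psi_x'|=e^{\lambda x}$.

We claim that the right side of (11), for $\psi=\psi_x$, is unbounded in $x$. If $\lambda=0$, this holds because $\psi_x(e_1)$ is unbounded. If $\lambda\ne0$, the $\psi_x$ have a common fixed point $y\in\mathbb R^{n-1}$. The right side of (11) is then at least
$$\tfrac14\big(e^{\lambda x/2}|e_1-y|-e^{-\lambda x/2}|e_1+y|\big)^2,$$
which is unbounded.

That right side is analytic on $\mathbb R$. So $f(x)=\tau(\xi^-,\psi_x\tilde u)$ is analytic and nonconstant near $0$, with $f(0)=0$. Choose a small $x_0>0$ such that $f$ is strictly monotone on $[0,x_0]$, and put $J=f((0,x_0])$.

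Let $r\in J$, and suppose inductively that $r-\Delta_{k-1}\in J$. Choose $x_k\in(0,x_0]$ with $f(x_k)=(r-\Delta_{k-1})/2$. Take $I_k$ far along our sequence of excursions. Then $\omega_k$ is as close as we wish to $\xi^-$, and $s_k$ can be chosen with $z_k$ as close as we wish to $\psi_{x_k}\tilde u$. By (12), we can arrange that
$$d(z_k,\psi_{x_k}\tilde u)\le x_k,\qquad\frac13\le\frac{r-\Delta_k}{r-\Delta_{k-1}}\le\frac23.$$
Then $r-\Delta_k\in J$. Also $\theta_k:=d(z_k,\tilde u)=O(x_k)$, which is at most $\theta_*$ if $x_0$ is small. So the induction continues. Finally $\Delta_k\to r$, hence $x_k\to0$ and $\theta_k\to0$. ∎

### 6.2. Correcting the lag in every deep excursion

In this subsection, assume the hypothesis of Theorem B(2). Now let $\psi_x$ denote the translation by $xe_1$. By (11), $\tau(\xi^-,\psi_x\tilde u)=2\log(1+x/2)$.

**Lemma 9.** *The quantity $\nu_I=\sup_{|x|\le1}d(\psi_x\tilde u,\Gamma_I\tilde u)$ tends to $0$ as $m_I\to\infty$.*

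*Proof.* In both cases of the hypothesis, the lengths of closed geodesics are bounded below. By Lemma 1(d), $\zeta_I$ is therefore a parabolic fixed point once $m_I$ is large. If $n=2$, then $\Gamma_I$ contains a translation of $\mathbb R$ whose length tends to $0$, and the lemma follows.

Let $M$ be geometrically finite, with limit set $\Lambda$. We use the following standard facts [Bow1]. There are finitely many $\Gamma$-orbits of parabolic fixed points. When such a point is placed at $\infty$, its stabilizer acts by Euclidean isometries. It acts freely and cocompactly on an affine subspace $A\subset\mathbb R^{n-1}$, and a subgroup of finite index acts on $A$ as a lattice of translations. The set $\Lambda\setminus\{\infty\}$ lies within bounded distance of $A$. In particular, the Euclidean displacements of nontrivial elements of the stabilizer are bounded below.

For $\Gamma_I$, this picture is the image of one of finitely many models under a similarity. Write $A_I$ for its affine subspace. The ratio of the similarity tends to $0$, because $c(0)$ has Euclidean height $1$ and $\operatorname{inj}(u(t_I))\to0$. So the lattice becomes dense in the direction space of $A_I$, and $\Phi_I^{-1}\Lambda\setminus\{\infty\}$ lies within $o(1)$ of $A_I$.

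By (2), $t_I\to\infty$. Hence $\zeta_I\to\xi^+$, so $\xi^+\in\Lambda$. Fix $\xi'\in\Lambda\setminus\{\xi^+\}$, for example the point $\zeta_{I'}$ of one high excursion $I'$. Then $\Phi_I^{-1}\xi^+=e_1$, and $\Phi_I^{-1}\xi'\to-e_1$ by (G1). So both $e_1$ and $-e_1$ lie within $o(1)$ of $A_I$.

Consequently, uniformly in $|x|\le1$, some Euclidean isometry $q\in\Gamma_I$ acts on $A_I$ as the translation by $xe_1+o(1)$. It sends $\pm e_1$ to $\pm e_1+xe_1+o(1)$. It sends $\tilde u$ to the vector at the top of the semicircle joining these two points. This vector is within $o(1)$ of $\psi_x\tilde u$. ∎

**Lemma 10.** *For every $\delta>0$ there is $r_0>0$ with the following property. For each $|r|\le r_0$ there is a family of geodesics $\sigma$ as in Lemma 6 such that every $\sigma'(r)$ projects into $B_\delta(u)\cap W^{ss}(u)$. Their endpoints $\sigma^+$ form a compact set $K_r$ with $\dim_HK_r\ge\underline h$ and $\dim_PK_r\ge\overline h$.*

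*Proof.* Take the $I_k$ from Lemma 4, with $R_1$ large. Put
$$\rho_0=r_0,\qquad\rho_k=C_1\Big(\nu_{I_k}+\frac1{m_k}+e^{-(t_k-t_{k-1})/2}\Big),\qquad\theta_k=C_1(\rho_{k-1}+\rho_k),$$
where $C_1$ is a large constant depending only on $n$. By Lemma 9 and (2), $\rho_k\to0$. Moreover, $\sup\rho_k$ and $\theta$ are as small as we wish if $R_1$ is large and $r_0$ is small.

Suppose that $s_1,\dots,s_{k-1}$ satisfy (7) and that $|\Delta_{k-1}-r|\le\rho_{k-1}$. This holds for $k=1$. Solve
$$2\log(1+x/2)=r-\Delta_{k-1},$$
so that $|x|\le2\rho_{k-1}\le1$. Choose $q\in\Gamma_{I_k}$ with $d(q\tilde u,\psi_x\tilde u)\le\nu_{I_k}$. Let $s_k$ range over $\Phi_kq\Phi_k^{-1}\Sigma_k$.

For every such $s_k$,
$$d(z_k,\psi_x\tilde u)\le\nu_{I_k}+1/m_k.$$
Hence $d(z_k,\tilde u)\le\theta_k$, which is (7). Since $\tau$ is Lipschitz near $(\xi^-,\tilde u)$, (12) gives
$$|\Delta_k-r|=|\tau(\omega_k,z_k)-\tau(\xi^-,\psi_x\tilde u)|\le\rho_k.$$
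This completes the induction. Thus $\Delta_k\to r$ for every admissible sequence. Apply (9) and Lemma 7. ∎

### 6.3. Proof of Theorem B

Let $\widetilde W\subset T^1X$ be the preimage of $W^{ss}(u)$. It has the same dimensions as $W^{ss}(u)$, and it is a union of stable horospheres.

*Upper bounds.* The map $z\mapsto z^+$ is a smooth fibration with $n$-dimensional fibres, and it sends $\widetilde W$ into $E(u)$. The upper bounds in B(1) follow from Proposition 5 and (D1).

*Lower bounds.* On $\{z:z^+\ne\xi^-\}$, use the smooth coordinates
$$z\mapsto\big(z^-,\ z^+,\ \tau(\xi^-,z)\big).$$
Stable horospheres are obtained by fixing the last two coordinates. If $\sigma$ is as in Lemma 6, the last coordinate of $\sigma'(r)$ is $r$.

By Lemma 8 and (9), for each $r\in J$ the slice of $\widetilde W$ with last coordinate $r$ contains a horosphere. So it has dimension at least $n-1>0$. By (D3), $\dim_H\widetilde W\ge n$. This proves B(1).

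Under the hypothesis of B(2), for $|r|\le r_0$ the slice contains
$$\{(\omega',\omega):\ \omega\in K_r,\ \omega'\ne\omega\}.$$
This set has Hausdorff dimension at least $n-1+\underline h$ and packing dimension at least $n-1+\overline h$. By (D3), $\dim_H\widetilde W\ge n+\underline h$ and $\dim_P\widetilde W\ge n+\overline h$.

Finally, $z\mapsto z^+$ maps the unstable horosphere of $\tilde u$ diffeomorphically onto $\partial X\setminus\{\xi^-\}$. It sends the preimage of $B_\delta(u)\cap W^{ss}(u)$ in that horosphere to a set that contains $K_0$ and is contained in $E(u)$. Lemma 10 and Proposition 5 give the last assertion of B(2). ∎

## 7. Proof of Corollary C

(1) The normalized Liouville measure $\mu$ is ergodic, by Hopf's theorem. So almost every $u$ has a dense forward orbit and is thin-recurrent. Regard $V$ as the function $v\mapsto\log\operatorname{vol}B(v(0),1)$ on $T^1M$. Birkhoff's theorem, applied for integer $L$, gives for almost every $u$
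$$\overline h(u)=\lim_{L\to\infty}\int\frac{(V\circ g_L-V)^+}L\,d\mu.$$
The integrands are uniformly bounded, by (1). They tend to $0$ in measure, because $V\circ g_L$ and $V$ have the same distribution. Hence $\overline h(u)=0$, and Theorem B applies.

(2) Vectors that are not thin-recurrent exist, and they give the pair $(n-1,n-1)$ by Theorem A.

Let $u$ be thin-recurrent. Fix $o\in X$ and put $\ell(t)=d(\bar o,u(t))$. There are finitely many cusps, all of rank $n-1$, so $V(t)=-(n-1)\ell(t)+O(1)$. Thus $\underline h$ and $\overline h$ can be computed from the averages
$$\frac{n-1}{LT}\int_0^T\big(\ell(t)-\ell(t+L)\big)^+dt.\tag{13}$$
We have $|\ell(t)-\ell(t+L)|\le L$ and $\int_0^T(\ell(t)-\ell(t+L))\,dt\le\int_0^L\ell$. Since $x^+=(|x|+x)/2$, it follows that $\overline h\le(n-1)/2$.

It remains to realize all pairs with $0\le\underline h\le\overline h\le(n-1)/2$. Let $p,q\in\Gamma$ be parabolic translations with distinct fixed points. For integers $k_j\ge k_0$, consider the broken geodesic with vertices
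$$o,\quad p^{k_1}o,\quad p^{k_1}q^{k_2}o,\quad p^{k_1}q^{k_2}p^{k_3}o,\ \dots$$
Its $j$-th segment has length $2\log k_j+O(1)$. For large $k_0$ the segments are long. The angles between them are bounded below, because $p^{\pm k}o$ and $q^{\pm k}o$ converge to the two fixed points.

By the Morse lemma, some geodesic ray passes within bounded distance of the successive vertices, at times $T_j$ with $T_j-T_{j-1}=2\log k_j+O(1)$. Each segment makes one excursion into a cusp, so along this ray
$$\ell(t)=\min(t-T_{j-1},\ T_j-t)+O(1)\qquad(T_{j-1}\le t\le T_j).$$

For each $j$ choose either $k_j=k_0$ (a short segment) or $k_j=k_0+j$ (a long segment). Use infinitely many long segments, so that the ray is thin-recurrent. Let $P(T)$ be the proportion of $[0,T]$ spent on long segments. Only $o(T)$ long segments begin before time $T$. Hence (13) equals
$$\frac{n-1}2P(T)+O(1/L)+o(1)\qquad(T\to\infty).$$

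A run of long segments drives $P$ towards $1$, and a run of short segments drives it towards $0$. A single segment changes $P$ by $O(\log j/j)$. By alternating runs, we can therefore give $P(T)$ any prescribed lower and upper limits in $[0,1]$. Theorem B(2) finishes the proof. ∎
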